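\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\half}{\frac{1}{2}}

\begin{document}
\begin{center}
{\bf Can a small but nonzero cosmological constant recur forever?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fujii's two-scalar model imitates a small cosmological constant by mini-inflations that repeat nearly periodically in $\ln t$. The evidence has been numerical, and the repetition has been thought to stop for all initial values. We prove that it can last forever in the unmodified model, by deriving the map from one cycle to the next for small mass parameter $m$. Open sets of parameters and initial values give infinitely many mini-inflations, locked to a fixed period in $\ln t$. For every sufficiently small $m$ there are also everlasting chaotic solutions. We further obtain a lower bound on the probability of any given number of cycles, which can be arbitrarily close to one.
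\end{abstract}

The observed acceleration of the Universe \cite{sn} calls for a component that resembles a cosmological constant, of size $10^{-120}$ in Planckian units.\footnote{We put $8\pi G=\hbar=c=1$.} A scalar field whose energy decays like $t^{-2}$ would relate this number to the present age $t_0\sim10^{60}$. If that energy merely follows the matter density, however, it causes no acceleration.

Fujii and Nishioka \cite{fn} therefore added a second scalar field, which makes the energy level off from time to time. Fujii \cite{f95} described the result as a ``recycling'' of catapulting stages, dormant periods and mini-inflations. He found long recycling in 8 out of 23 numerical runs of a simplified system with prescribed friction. He also noted a likeness to relaxation oscillations \cite{f96}. In later work he identified the trapping and release of the first field as the mechanism, but concluded that recycling eventually ends for any initial values, and that the motion is only chaos-like \cite{f98,f99}.

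Repeated acceleration has since been studied in other settings. Dodelson, Kaplinghat and Stewart \cite{dks} treated one field in a modulated exponential potential, numerically and for small modulation. Potentials have been reconstructed from a prescribed oscillating equation of state \cite{zhao}. Axion models spend one field on each episode \cite{ax}. In dilaton-axion cosmology without matter, the alternation is eternal at a critical ratio of couplings \cite{st}. Horseshoes have been established in models with spatial curvature \cite{but}. We know of no proof of everlasting recycling in the two-scalar model, and of no analytic estimate of how likely recycling is.

In this note we supply both. We keep the full back-reaction on the expansion and use no numerical input. The price is that one parameter must be taken small.

The equations of Ref.~\cite{f95} for a flat expanding Universe are
\begin{equation}
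3H^2=\rho_{\rm s}+\rho_{\rm m},\qquad
\ddot\sigma+3H\dot\sigma+V_\sigma=0,\qquad
\ddot\Phi+3H\dot\Phi+V_\Phi=0,
\label{eq}
\end{equation}
where $\rho_{\rm s}=\half\dot\sigma^2+\half\dot\Phi^2+V$ and
\begin{equation}
V=e^{-\lambda\sigma}\left[\Lambda+\half m^2\Phi^2U(\sigma)\right],\qquad
U=1+B\sin(\omega\sigma).
\end{equation}
Our $\lambda$ is $1/\kappa$ of that paper. We take $\rho_{\rm m}\propto a^{-\nu}$ with $\nu=3$ or $4$, and comment on a mixture later. We assume $\Lambda,\omega>0$ and
\begin{equation}
\lambda>\sqrt6,\qquad \frac{\lambda}{\sqrt{\omega^2+\lambda^2}}<B<1 .
\label{hyp}
\end{equation}
Fujii's values $\kappa=0.158$, $B=0.8$, $\omega=10$ satisfy these conditions.

By a cycle we mean a mini-inflation, with $\sigma$ held in a well of $V$, followed by a stage dominated by kinetic energy and then by a dormant period. In the cycles found below, as $m\to0$, the scalar equation of state approaches $-1$ in the mini-inflation. The matter fraction approaches 0 there and 1 in the dormant period. We shall prove three statements.

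\medskip
(A) {\em For each large integer $j$ there is an open interval of $m$, around a value $m_j$ with $jm_j^2$ tending to a positive constant, in which an open set of initial values leads to infinitely many cycles. The $k$th cycle occurs at
\begin{equation}
\ln t_k=\frac{\pi\lambda j}{\omega}\,k+O(1)\qquad(k\to\infty),
\label{lock}
\end{equation}
and $t^2\rho_{\rm s}$ and $t^2\rho_{\rm m}$ stay between positive constants. One of these solutions repeats exactly in $\ln t$. Moreover, for a nonempty open set of $(\lambda,B,\omega)$, the same holds for every sufficiently small $m$, with a suitable $j$.}

\medskip
(B) {\em Let $r\ge2$ be an integer. For every sufficiently small $m$ there is a $j$ such that any infinite sequence drawn from $\{j,\dots,j+r-1\}$ is realized by a solution, as the numbers of wells by which $\sigma$ advances in successive cycles. Again $t^2\rho_{\rm s}$ and $t^2\rho_{\rm m}$ stay between positive constants.}

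\medskip
(C) {\em If the initial value of $\Phi$ is drawn uniformly from a suitable range, the probability of at least $\ell$ further mini-inflations obeys the positive lower bound (\ref{prob}) as $m\to0$. For each $\ell$ this bound can be brought arbitrarily close to one by increasing $\omega/\lambda$.}
\medskip

We use the time $N=\ln a$, with a prime for $d/dN$, and variables normalized by the expansion rate as in Ref.~\cite{clw}:
\[
\eps=\frac{m^2}{2\Lambda},\qquad \vp=\sqrt\eps\,\Phi,\qquad
u=\sigma',\qquad v=\frac{\vp'}{\eps},\qquad \Omega=\frac{\rho_{\rm m}}{3H^2}.
\]
We also write $W=1+\vp^2U$, $f=\ln(V/\Lambda)=-\lambda\sigma+\ln W$, and
\begin{gather*}
K=\frac{u^2+\eps v^2}{6},\qquad Y=\frac{V}{3H^2}=1-K-\Omega,\\
q=-\frac{H'}{H}=3K+\frac\nu2\Omega,\qquad D=3-q=3Y+\frac{6-\nu}{2}\Omega .
\end{gather*}
Then (\ref{eq}) is equivalent to
\begin{equation}
\begin{gathered}
\sigma'=u,\qquad u'=-Du-3Yf_\sigma,\qquad \Omega'=(2q-\nu)\Omega,\\
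\vp'=\eps v,\qquad v'=-Dv-3Yf_\vp ,
\end{gathered}
\label{sys}
\end{equation}
from which
\begin{equation}
[\ln(Y/W)]'=2q-\lambda u\le6-\lambda u .
\label{Y}
\end{equation}
The system is invariant under $\sigma\to\sigma+P$, where $P=2\pi/\omega$, and under $(\vp,v)\to(-\vp,-v)$. We identify states related in this way. Since $|f_\vp|<2$ and $D\ge3Y$, the region $|v|\le2$ is preserved. The right-hand sides are Lipschitz there, uniformly for $\eps\le1$.\footnote{Below, $c$ and $C$ denote positive constants independent of $\eps$, and ``exponentially small'' means $O(e^{-c/\eps})$.}

At $\eps=0$ the field $\vp$ is a parameter. The condition $f_\sigma=0$ reads
\begin{equation}
\vp^2B\,(\omega\cos\omega\sigma-\lambda\sin\omega\sigma)=\lambda(1+\vp^2).
\label{crit}
\end{equation}
For $\vp>\vp_c$, where $\vp_c^2=\lambda/(B\sqrt{\omega^2+\lambda^2}-\lambda)$, each period contains one nondegenerate minimum $\sigma_-$, followed by one nondegenerate maximum $\sigma_+$. They merge at a point $\sigma_c$ when $\vp=\vp_c$, and $f_\sigma<0$ everywhere when $|\vp|<\vp_c$. Put
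\[
s(\vp)=f_\vp(\sigma_-(\vp),\vp)>0,\qquad T(\vp)=\int_{\vp_c}^{\vp}\frac{d\vp}{s(\vp)} .
\]
The inequality $V(\sigma_+)>V(\sigma_-)$ implies $U(\sigma_+)>U(\sigma_-)$. As $f_\vp=2\vp U/W$ increases with $U$, we have
\begin{equation}
f_\vp(\sigma_+,\vp)>s(\vp).
\label{top}
\end{equation}

A cycle will be built from three special solutions. The first is the {\em mini-inflation}. At $\eps=0$ the point $(\sigma,u,v,\Omega)=(\sigma_-,0,-s,0)$ is an equilibrium. Its eigenvalues are $-3$, $-\nu$ and the roots of $\mu^2+3\mu+3f_{\sigma\sigma}=0$, all with negative real parts. By Fenichel's theorem \cite{fen}, over any compact interval of $\vp>\vp_c$ this curve of equilibria persists as a solution $S_\eps$, at a distance $O(\eps)$ and depending smoothly on $\eps$. It lies in $\Omega=0$. A solution starting at a small distance $d$ from it stays within $Cd\,e^{-cN}$ of it while $\vp$ remains in the interval, distances being taken at equal $\vp$. We fix $S_\eps$ over a sufficiently large interval and continue it forward in time. The same estimate then holds down to any $\vp_c+\delta$, with constants depending on $\delta$.

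Choose a reference value $\vp_0>\vp_c$. Let $A_\eps(\vp)$ be the integral of $(\nu-2q)\,dN$ along $S_\eps$ from $\vp$ to $\vp_0$, so that
\begin{equation}
\eps\,\frac{dA_\eps}{d\vp}\to\frac{\nu}{s(\vp)}
\label{A}
\end{equation}
uniformly on compact intervals. Along a neighboring solution, consider
\begin{equation}
Q=-\ln\Omega+A_\eps(\vp).
\label{Q}
\end{equation}
Its derivative $\nu-2q+\eps v\,dA_\eps/d\vp$ vanishes on $S_\eps$, and is thus bounded by $C$ times the distance. Hence $Q$ changes by at most $Cd$ during the whole approach.

The second is the {\em catapulting solution}. For $\eps=0$, $\Omega=0$ and $\vp=\vp_c$, the equilibrium at $\sigma_c$ is a saddle-node whose other eigenvalues are negative. Exactly one orbit leaves it, and $u>0$ on this orbit because $f_\sigma\le0$. From $(\ln Y)'=f'+u^2$ and $u\le\sqrt6$ we find
\begin{equation}
Y\le\exp\left[f(\sigma)-f(\sigma_c)+\sqrt6\,(\sigma-\sigma_c)\right].
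\label{cat}
\end{equation}
If $\sigma$ stayed bounded, it would tend to some $\sigma_c+iP$ with $i\ge1$, and $Y$ would tend to 1. This contradicts (\ref{cat}), since $\lambda>\sqrt6$. Thus $\sigma\to\infty$, $Y\to0$ exponentially, and $u\to\sqrt6$. The equation $v'=-3Y(v+f_\vp)$ keeps $-v$ between the extreme values of $f_\vp(\cdot,\vp_c)$, which are positive. Therefore $v$ tends to a limit $-\bar s<0$. We define
\begin{equation}
G(\vp)=\frac{\nu\bar s}{6-\nu}\,T(\vp)-\vp_c,\qquad \beta=\frac{\sqrt6}{6-\nu}.
\label{G}
\end{equation}
It will turn out that a mini-inflation beginning at $\vp$ is followed by a dormant period at $-G(\vp)$.

The third is the {\em thawing solution}. At $\eps=0$ every point $(\hat\sigma,\vp)$ with $u=v=Y=0$ is an equilibrium, with transverse eigenvalues $\nu$ and, twice, $-(6-\nu)/2$. By the unstable manifold theorem, exactly one orbit with $Y>0$ emerges from it, and this orbit depends smoothly on the point. We call $(\hat\sigma,\vp)$ {\em trapped} if the orbit ends at a minimum. The trapped set is open, and on it we define
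\begin{equation}
g(\hat\sigma,\vp)=\int_{-\infty}^{\infty}\left(\nu-2q+\frac{\nu v}{s(\vp)}\right)dN .
\label{g}
\end{equation}
The integrand and its $\hat\sigma$-derivative decay exponentially at both ends, locally uniformly. So $g$ and $\partial g/\partial\hat\sigma$ are continuous, also in $(\lambda,B,\omega)$, and have period $P$ in $\hat\sigma$.

We need one more property of $g$. Fix $\vp>\vp_c$, and let $I$ be the largest interval around $\sigma_-$ whose thawing solutions end at $\sigma_-$. A thawing solution starting at a critical point stays there, so $I$ is a nonempty open subinterval of $(\sigma_+-P,\sigma_+)$. We claim that
\begin{equation}
g(\hat\sigma,\vp)\to-\infty\quad\mbox{at both ends of } I .
\label{edge}
\end{equation}

To see this, set $N=0$ where $Y$ first reaches a fixed small value. The part $N<0$ of (\ref{g}) is uniformly bounded. We have $3H^2\ge V(\sigma_-)$ at all times for $\hat\sigma\in I$, and by continuity also at the ends of $I$. Hence $\int_0^\infty q\,dN\le C$, which bounds the integrals of $u^2$, $\Omega$ and $1-Y$. Equations (\ref{sys}) give
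\begin{align*}
3f_\sigma^2&=-(uf_\sigma)'+u^2f_{\sigma\sigma}-Duf_\sigma+3(1-Y)f_\sigma^2,\\
3(v+f_\vp)&=-v'+qv+3(1-Y)f_\vp .
\end{align*}
Integrating, with $|Duf_\sigma|\le f_\sigma^2+9u^2/4$, we obtain uniformly in $\hat\sigma$
\begin{equation}
\int_0^\infty(f_\sigma^2+u^2+\Omega)\,dN\le C,\qquad
g=\frac\nu s\int_0^\infty(s-f_\vp)\,dN+O(1).
\label{two}
\end{equation}
By the first relation, only a bounded time is spent outside fixed small neighborhoods of the equilibria in $(\sigma,u,\Omega)$. After the solution enters the neighborhood of a minimum, the rest of the second integral is bounded. Near a maximum its integrand is below $-c$, by (\ref{top}). Thus $g\le C-cN_+$, where $N_+$ is the time spent near maxima.

For an end point of $I$, the first integrand in (\ref{two}) is integrable and uniformly continuous. It tends to zero, so the solution tends to an equilibrium. This cannot be a minimum, because $I$ could then be extended. It is therefore a maximum, and $N_+\to\infty$ as $\hat\sigma$ approaches the end point. This proves (\ref{edge}).

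We now join the three solutions for $\eps>0$. We record the state whenever $|\vp|$ decreases through $\vp_0$. As coordinates we use $n=-\ln\Omega$ and the deviation $\xi$ of $(\sigma,u,v)$ from $S_\eps$, measured in the maximum norm. The result is the following return formula.

\medskip
{\em There are functions $\hat\sigma_\eps(n)$ and $\hat\vp_\eps(n)$, affine in $n$ with coefficients continuous in $\eps>0$, such that
\begin{equation}
\frac{d\hat\sigma_\eps}{dn}\to\beta,\qquad
\frac1\eps\frac{d\hat\vp_\eps}{dn}\to\frac{\bar s}{6-\nu},\qquad
\eps\hat\sigma_\eps\to\beta\nu T(\vp),\qquad \hat\vp_\eps\to G(\vp)
\label{lim}
\end{equation}
when $\eps\to0$ and $\eps n\to\nu[T(\vp)-T(\vp_0)]$. Let $|\xi|\le\eps$, and let $\eps n$ lie in a compact subset of $(0,\infty)$. Let $(\hat\sigma_\eps\bmod P,\hat\vp_\eps)$ lie in a compact set of trapped points with $\vp>\vp_0$. Then for small $\eps$ the solution completes a cycle. The return map is continuous, $\xi_{\rm new}$ is exponentially small, and uniformly}
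\begin{equation}
n_{\rm new}=A_\eps(\hat\vp_\eps)+g(\hat\sigma_\eps,\hat\vp_\eps)+o(1).
\label{ret}
\end{equation}

To prove it, we first follow $S_\eps$ through the disappearance of the well,\footnote{This is a passage through a fold, for which sharper estimates are known \cite{ks}. We derive the little that we need.} with $N=0$ at $\vp_0$. Take a small ball around the saddle-node in $(\sigma,u,v)$, in which $v\le-s(\vp_c)/2$. The solution is inside it once $\vp$ is slightly above $\vp_c$. Let $N_e$ be the next time of exit, and let $\eta>0$ be arbitrary. For small $\eps$ the exit cannot occur at $\vp>\vp_c+\eta$, where $S_\eps$ follows the minima. Nor can $\vp$ reach $\vp_c-\eta$ first. In that case $f_\sigma\le-c$ would hold for a time of order $1/\eps$, and $u'=-3Y(u+f_\sigma)$ would drive $\sigma$ out of the ball. Hence $\vp(N_e)\to\vp_c$ and $\eps N_e\to T(\vp_0)$. Also $\int_0^{N_e}q\,dN$ is bounded, because $3H^2=V/Y$ changes by a bounded factor.

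The time spent in the ball diverges as $\eps\to0$. Any limit of exit points therefore has a past, under the $\eps=0$ equations, that stays in the ball. Since $H$ is monotonic and bounded there, this past tends to the saddle-node. The limit point thus lies on the catapulting solution. After a further long but fixed time, $Y$ is small and $u$ is close to $\sqrt6$, and (\ref{Y}) keeps them so. It follows that $Y\le Ce^{-c(N-N_e)}$ for times of order $1/\eps$.

Stop at $N_1=[T(\vp_0)+\delta]/\eps$, with $\delta>0$ small and fixed. There $Y$ is exponentially small, and the values on $S_\eps$ satisfy
\begin{equation}
\begin{gathered}
u_1\to\sqrt6,\qquad v_1\to-\bar s,\qquad \eps\sigma_1\to\sqrt6\,\delta,\qquad
\vp_1\to\vp_c-\bar s\delta,\\
\eps n_1\to\nu T(\vp_0)-(6-\nu)\delta,\qquad
n_1\equiv\int_0^{N_1}(\nu-2q)\,dN .
\end{gathered}
\label{one}
\end{equation}

Next consider the solution starting from $(\xi,n)$. The attraction between $\vp_0$ and $(\vp_0+\vp_c)/2$ ensures that, at $\vp_c+\delta$, it is within $C_\delta e^{-c_0/\eps}$ of $S_\eps$, with $c_0$ independent of $\delta$. Meanwhile $Q$ changes by $O(\eps)$. We synchronize the two solutions at $\vp_c+\delta$. The time left until $N_1$ is at most $C\delta/\eps$, so by Gronwall's inequality their distance grows by at most $e^{C\delta/\eps}$, with $C$ independent of $\delta$. Choose $\delta$ with $C\delta<c_0$. At $N_1$ our solution then agrees with $S_\eps$ up to exponentially small terms, and $-\ln\Omega=n+n_1+O(\eps)$.

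The fields now coast, as in the familiar overshoot of quintessence \cite{swz}. We follow them until the time $N_2$ at which $K=\eps^2$. With $z=\sqrt{K/\Omega}$, eqs.~(\ref{sys}) give
\[
(\ln z)'=-\frac{6-\nu}{2}+O\!\left(\frac YK\right),\qquad
\left(\frac vu\right)'=O\!\left(\frac{Y}{u^2}\right),\qquad
K=\frac{(1-Y)z^2}{1+z^2}.
\]
As long as $Y$ is exponentially small, this stage lasts $O(1/\eps)$, and
\[
(u,v)=(u_1,v_1)\frac{z}{\sqrt{1+z^2}}
\]
up to exponentially small terms. The condition on $Y$ cannot fail during this stage. Indeed, by (\ref{Y}), $Y/W$ decreases while $\lambda u>6$. The remainder of the stage takes only $O(\ln\eps^{-1})$ e-folds, in which $Y$ grows at most by a power of $1/\eps$.

Integrating with $dN=-2\,d\ln z/(6-\nu)$, we find that $\sigma$ advances by $2u_1/(6-\nu)$ times the decrease of ${\rm arsinh}\,z$, and similarly for $\vp$. Thus $\sigma(N_2)=\hat\sigma_\eps+O(\eps)$ and $\vp(N_2)=-\hat\vp_\eps+O(\eps^2)$, where
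\begin{equation}
\hat\sigma_\eps=\sigma_1+u_1L,\qquad
\hat\vp_\eps=-\vp_1-\eps v_1L,\qquad
L=\frac{n+n_1+\ln4}{6-\nu}.
\end{equation}
Substituting (\ref{one}), we obtain (\ref{lim}), with $\delta$ cancelling. From here on we reverse the sign of $(\vp,v)$.

The dormant period begins with $u,v=O(\eps)$ and $Y$ exponentially small. Until $Y$ reaches a fixed small value, we have $D\ge1/2$ and $Y'/Y\ge2$, provided $u$ and $v$ are small. Their equations then yield
\begin{equation}
|u|+|v|\le C\left(\eps e^{-(N-N_2)/2}+Y\right),\qquad
\int_{N_2}^N(|u|+|v|)\,dN\le C\,[\eps+Y(N)],
\label{dorm}
\end{equation}
so they do remain small. Move the origin of $N$ to the moment when $Y$ reaches the fixed value. Then $N_2\to-\infty$. Take any sequence $\eps\to0$ along which $(\hat\sigma_\eps\bmod P,\hat\vp_\eps)$ converges. By (\ref{dorm}), every limit of our solutions emerges from that limit point at $N=-\infty$, and is therefore its thawing solution.

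The bounds (\ref{dorm}) also let us pass to the limit in $\int v\,dN$. Using (\ref{A}), we find at any fixed $N$
\[
Q(N)=A_\eps(\hat\vp_\eps)+\int_{-\infty}^N\left(\nu-2q+\frac{\nu v}{s}\right)dN+o(1),
\]
with the integral taken on the thawing solution. The limit point is trapped, so for large fixed $N$ our solution is as close as we please to a translate of $S_\eps$. The later change of $Q$ is correspondingly small. After a time of order $1/\eps$ the solution crosses $\vp_0$ transversally, exponentially close to $S_\eps$, and there $Q=n_{\rm new}$. This gives (\ref{ret}) and the continuity of the map. The error is uniform because the sequence was arbitrary. The return formula is proved.

We next look for cycles that reproduce themselves. The function $G$ is analytic for $\vp>\vp_c$ and starts from $G(\vp_c)=-\vp_c$. It grows like $\vp^2$, since $s\sim2/\vp$. So $G(\vp)-\vp$ changes sign at an isolated zero $\vp_*$. Choose $\vp_0<\vp_*$, and let $\alpha=dG/d\vp$ at $\vp_*$. For an integer $j$ define $n_j$ by $\hat\sigma_\eps(n_j)=jP$, and put
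\[
x=\hat\sigma_\eps(n)-jP,\qquad
M_j=\frac{d\hat\sigma_\eps}{dn}\left[A_\eps(\hat\vp_\eps(n_j))-n_j\right].
\]
By (\ref{A}) and (\ref{lim}),
\begin{equation}
\eps M_j\to\beta\nu\,[T(G(\vp))-T(\vp)]\qquad\mbox{when}\quad
\eps jP\to\beta\nu T(\vp).
\label{M}
\end{equation}
At $\vp=\vp_*$ the derivative of $A_\eps(\hat\vp_\eps(n))$ with respect to $n$ tends to $\alpha$. There $M_{j+1}-M_j\to(\alpha-1)P$, and (\ref{ret}) becomes
\begin{equation}
x_{\rm new}=x+M_j-h(x)+o(1),\qquad h(x)=(1-\alpha)x-\beta g(x,\vp_*),
\label{map}
\end{equation}
uniformly on compact subsets of $I$ and of its translates by multiples of $P$. The limit (\ref{M}) changes sign at $\vp_*$. Consequently, {\em any fixed interval longer than $|\alpha-1|P$ contains some $M_j$ for every small $\eps$}, with $\eps jP\to\beta\nu T(\vp_*)$.

We can now prove (A). By (\ref{edge}), $h(x)-x$ tends to $+\infty$ at both ends of $I$. It has a minimum at some $x_0\in I$, where $dh/dx=1$. For fixed large $j$, the quantity $M_j-h(x_0)$ is continuous in $\eps$ and changes sign, by (\ref{M}). It therefore vanishes at some $\eps_j=m_j^2/2\Lambda$ with
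\begin{equation}
jm_j^2\to\frac{\Lambda\beta\nu\omega}{\pi}\,T(\vp_*).
\end{equation}
At this value the map (\ref{map}), without its error term, fixes $x_0$ and has zero slope there. For a small fixed $d$ and all large $j$, the box
\begin{equation}
|\xi|\le\eps,\qquad |x-x_0|\le d
\label{box}
\end{equation}
is thus mapped into its own interior by the exact return map. Since the box is compact, this survives small changes of all the parameters. Every solution entering the box recycles forever, and those entering its interior form an open set.

In each cycle $\sigma$ advances by exactly $j$ wells. Modulo $P$, the solution stays in a compact set on which $Y,\Omega>0$. Hence $\rho_{\rm s}$, $\rho_{\rm m}$ and $e^{-\lambda\sigma}$ are all comparable with $H^2$. Each cycle lasts a bounded number of e-folds, and $H$ falls geometrically from cycle to cycle, so $t=\int dN/H$ is comparable with $1/H$. This gives (\ref{lock}) and the bounds on the densities. By Brouwer's theorem the box contains a fixed point. With $t$ counted from the initial singularity, its solution repeats exactly under
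\[
t\to e^{\pi\lambda j/\omega}\,t,\qquad \sigma\to\sigma+jP,\qquad \Phi\to-\Phi .
\]

Everlasting recycling on an open set also follows for the mixture of dust and radiation used in Ref.~\cite{f95}. The ratio of radiation to dust enters the equations smoothly and decreases like $1/a$. The box for $\nu=3$ therefore remains invariant once this ratio is small.

It remains to prove the last sentence of (A), which removes the adjustment of $m$. Suppose that $I$ contains a closed interval on which
\begin{equation}
0<\frac{dh}{dx}<2\quad\mbox{and $h$ increases by more than }|\alpha-1|P .
\label{all}
\end{equation}
For every small $\eps$ we can then find $j$ with $M_j=h(x_0)$, where $x_0$ lies in this interval and stays away from its ends. The slope of the limiting map is less than 1 in magnitude, so a box (\ref{box}) is again mapped into itself. Condition (\ref{all}) is open. It holds when $\alpha=1$, on a short interval around a point where $dh/dx=1$. A change of sign of $G-\vp$ also persists under small changes of the parameters.\footnote{$G$ is continuous in $(\lambda,B,\omega)$, because the catapulting solution is, and its tail converges uniformly by (\ref{cat}).} So it suffices to find a fixed point of $G$ with $\alpha=1$ which is a limit of sign-changing fixed points at nearby parameters.

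Let $\lambda\to\infty$ at fixed $\lambda/\omega$, and put $\theta=\omega(\sigma-\sigma_c)$ on the catapulting solution. For $\theta\le\eta$ we have $|v+s(\vp_c)|\le C\eta$. For $\theta\ge\eta$, (\ref{cat}) gives $Y\le e^{-c_\eta\theta}$, so the remaining change of $v$ is bounded by $C\int Yd\theta/(\omega u)=O(1/\omega)$. Hence $\bar s\to s(\vp_c)$. Now let $\lambda/\omega\to0$ as well, with $y=\vp/\vp_c$ fixed. Then $\vp_c\to0$, and (\ref{crit}) gives $\cos\omega\sigma_-\to y^{-2}$ with $\sin\omega\sigma_-\le0$. Therefore
\[
\frac{G}{\vp_c}\to G_\infty(y)=\frac{\nu}{6-\nu}\int_1^y\frac{dy}{y\left(1-B\sqrt{1-y^{-4}}\right)}-1 ,
\]
uniformly on compact ranges of $y\ge1$ and $0<B<1$.

For $B=0.1$ we have $G_\infty\le(2/0.9)\ln y-1<y$. For $B=1$ the integrand is at least $y^3$, so $G_\infty(3)>3$ at some $B_2<1$. For $B\le B_2$ the growth is only logarithmic, so $G_\infty(y_2)<y_2$ at some common $y_2>3$. Fix $\lambda$ and $\omega$ so that $G/\vp_c$ obeys the same strict inequalities on $1\le y\le y_2$. The maximum of $G-\vp$ over this range is then negative at $B=0.1$ and positive at $B_2$, while the end values are always negative. Let $B_0$ be the last value below $B_2$ at which the maximum vanishes. For $B_0<B\le B_2$ there are sign-changing fixed points. As $B\downarrow B_0$ they accumulate at an interior maximum of $G-\vp$, where $\alpha=1$. This completes (A).

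Statement (B) uses the divergence (\ref{edge}) directly. Let $Z$ be a closed interval containing $I+iP$ for $i=0,\dots,r-1$, and pick $x_a\in I$. Choose $M$ so large that $x+M-h(x)>\max Z+1$ at all the points $x_a+iP$. For every small $\eps$ we can select $j$ with
\[
M\le M_j\le M+|\alpha-1|P+1 .
\]
By (\ref{edge}) there is an $x_b\in I$ above $x_a$, independent of $\eps$, such that $x+M_j-h(x)<\min Z-1$ at all the points $x_b+iP$.

Consider the $r$ disjoint boxes $|\xi|\le\eps$, $x-iP\in[x_a,x_b]$. By (\ref{map}), a path joining the two $x$-faces of any box is mapped to a path that stays in $|\xi|<\eps$ and crosses all of $Z$. It therefore has a subpath whose image joins the two $x$-faces of any prescribed box, within that box. Repeating this for a given sequence of boxes produces nested compact subpaths, and a common point of them follows the whole sequence. This is the usual construction of a topological horseshoe \cite{ky}. In a cycle starting from the $i$th box, $\sigma$ advances by $j+i$ wells. The bounds on the densities follow from compactness as before, and (B) is proved.

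We finally ask how likely long recycling is, varying the initial $\Phi$ as in Ref.~\cite{f95}. Start both fields at rest, with $\sigma$ at the bottom of a well and a fixed $\Omega\in(0,1)$. Draw the initial $\vp$ uniformly from a compact interval $J$ on which the iterates $G^k$ exceed $\vp_c$ for $0\le k\le\ell$. Let ${\cal P}_\ell$ be the probability that the first mini-inflation is followed by at least $\ell$ more. Let $p(\vp)>0$ be the trapped fraction of one period of $\hat\sigma$. The precise form of (C) is
\begin{equation}
\liminf_{m\to0}{\cal P}_\ell\ \ge\ \frac1{|J|}\int_J\prod_{k=1}^{\ell}p\big(G^k(\vp)\big)\,d\vp .
\label{prob}
\end{equation}

To prove it, take $\vp_0$ below all these iterates. Fix $\vp\in J$, and consider the initial values $\vp+\eps\zeta$ with $0\le\zeta\le X$. At $\eps=0$ the solution stays in its well and tends to the equilibrium. The argument based on (\ref{Q}) then shows that the first arrival at $\vp_0$ has exponentially small $\xi$ and
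\[
n=A_\eps(\vp)+g_0(\vp)+\frac{\nu\zeta}{s(\vp)}+o(1),
\]
where $g_0$ is independent of $\eps$ and $\zeta$. We iterate (\ref{ret}), using (\ref{A}) and (\ref{lim}). As long as the successive landing points $\hat\sigma_k$ stay in compact trapped sets, we obtain
\[
\hat\sigma_k=\chi_k+\Psi_k+o(1),\qquad
\chi_k=c_k(\eps,\vp)+\frac{\sqrt6}{\bar s}\,\frac{dG^k}{d\vp}\,\zeta .
\]
Here the offsets $c_k$ do not depend on $\zeta$, and
\[
\Psi_1=0,\qquad
\Psi_{k+1}=\frac{dG}{d\vp}\bigg|_{G^k(\vp)}\Psi_k+\beta g\big(\hat\sigma_k,G^k(\vp)\big).
\]
Each $\Psi_k$ is a periodic function of the earlier $\hat\sigma$'s only. The map $(\hat\sigma_k)\mapsto(\hat\sigma_k-\Psi_k)$ on the $\ell$-torus is thus triangular, one-to-one and volume preserving. It sends the product of the trapped sets onto an open set ${\cal O}$ of relative volume $\prod_kp(G^k(\vp))$. If $(\chi_k)$ lies in a fixed compact part of ${\cal O}$, induction on $k$ shows that all $\ell$ trappings occur for small $\eps$.

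The analytic functions $G^k$ grow like $\vp^{2^k}$, so no nontrivial linear combination of them is constant. The frequencies $dG^k/d\vp$ are therefore rationally independent, except at countably many $\vp$. By Weyl's theorem \cite{weyl}, a line with rationally independent frequencies is equidistributed on the torus, uniformly in its starting point. Letting first $\eps\to0$ and then $X\to\infty$, we find that the lower limit of the successful fraction of $\zeta\in[0,X]$ is at least the relative volume of ${\cal O}$. The average of that fraction over $\vp\in J$ differs from ${\cal P}_\ell$ by $O(\eps X)$. Fatou's lemma, applied to each of the two limits, gives (\ref{prob}).

The function $p$ has a simple lower bound. Write $V\propto e^{-\lambda\sigma}(1+b\sin\omega\sigma)$, where $b=B\vp^2/(1+\vp^2)$, and let $\sin\omega\sigma_p=1$. Suppose that $\sigma_p-P<\hat\sigma<\sigma_p$ and $V(\hat\sigma)<V(\sigma_p)$. Since $\rho_{\rm s}$ starts at $V(\hat\sigma)$ and cannot increase, the thawing solution is confined to this period. It tends to an equilibrium, by the argument used for (\ref{two}). The maximum in this period is higher than $V(\sigma_p)$, so $\hat\sigma$ is trapped. Moreover,
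\[
\frac{V(\hat\sigma)}{V(\sigma_p)}<
\exp\left[\lambda P-\frac{2b}{1+b}\sin^2\frac{\omega(\hat\sigma-\sigma_p)}{2}\right].
\]
For $\vp\ge1$ we have $(1+b)/b\le3/B$, so trapping can fail only where the squared sine is below $3\pi\lambda/B\omega$. The fraction of a period on which this happens is at most the square root of that number. Now take $J$ above both 1 and the largest fixed point of $G$, so that all the iterates stay there. For $B\omega>3\pi\lambda$ we conclude that
\begin{equation}
\liminf_{m\to0}{\cal P}_\ell\ \ge\ \left(1-\sqrt{\frac{3\pi\lambda}{B\omega}}\right)^{\ell},
\label{near}
\end{equation}
which completes (C).

We have found that recycling in the two-scalar model need not be a transient. With Fujii's own $\kappa$, $B$ and $\omega$, and suitable small $m$, it continues forever for an open set of initial values, while the effective cosmological constant keeps its overall $t^{-2}$ decay. The conclusion of Refs.~\cite{f98,f99}, that every solution eventually settles down and that true chaos is absent, is therefore not a general property of the model. Both the locking and the chaos come from (\ref{top}): a field that lingers on a hilltop lets $\Phi$ roll faster, and so shortens the mini-inflation.

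The limits of the result should be kept in view. We have not estimated how small $m^2/\Lambda$ must be, and we make no claim for the value $m=4.75$ of Ref.~\cite{f95}. Small $m$ corresponds to an approximate shift symmetry of $\Phi$, but it implies super-Planckian field values and long mini-inflations. We have not shown that the periodic solution attracts the whole of its box. The bound (\ref{near}) concerns a fixed number of cycles, which lengthen successively in the range of initial values used there. It does not say that the everlasting solutions are a majority.

Our analysis has been classical and homogeneous, and we have attempted no fit to observations. Whether the windows found in (A) extend to $m$ of order one, where several cycles could fit into the past history of the Universe, is left open.

\end{document}
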